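\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Su}{{\mathbb S}^1}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\psip}{\psi_{\scriptscriptstyle +}}
\newcommand{\psim}{\psi_{\scriptscriptstyle -}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\G}{{\rm G}}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddt}{\frac{\partial}{\partial t}}
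\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fre}{\mathfrak{e}}

\numberwithin{equation}{section}

\title[Explicit Laplacian flows on products]{Explicit Laplacian flows on products:\\ a short proof under a sharp hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E99, 53C10, 53C30}
\keywords{Laplacian flow, $\G_2$-structure, symplectic half-flat $\SU(3)$-structure}

\begin{document}

\begin{abstract}
A theorem of Fino and Raffero describes an explicit immortal solution of the Laplacian flow on $M^6\times\Su$,
for a class of compact symplectic half-flat manifolds $M^6$ whose torsion form is an eigenform of the Hodge Laplacian.
We show by an example on the 6-torus that the statement is false without a further hypothesis.
We then determine the pointwise condition which is necessary and sufficient for its conclusion.
Under this condition the theorem has a short proof, based on a rescaling of the coframe and on one scalar ODE.
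The condition holds in all of the examples to which Fino and Raffero applied their result.
\end{abstract}

\maketitle

\section{Introduction}
Let $M^7$ be a compact 7-manifold with a closed $\G_2$-structure. Bryant's {\em Laplacian flow} \cite{Bry} deforms it according to
\begin{equation}\label{LF}
\ddt\f(t)=\Delta_{\f(t)}\f(t),\qquad d\f(t)=0.
\end{equation}
A solution exists for a short time \cite{BryXu}, and it is unique both forwards and backwards in time \cite{LotWei}.
Most of the solutions known in closed form are locally homogeneous (see e.g.~\cite{Bry,FFM,Lau}).

In \cite{FiRa}, Fino and Raffero considered the product $M^6\times\Su$, where $M^6$ is compact and carries a symplectic half-flat
$\SU(3)$-structure $(\omega,\psip)$ with metric $h$ and torsion form $w$.
For a constant $a>0$, they looked for a solution of \eqref{LF} of the form $\f(t)=f(t)\,\omega(t)\W ds+\psip(t)$,
where $f(t)$ is a positive function of time and the symplectic half-flat structures $(\omega(t),\psip(t))$ satisfy
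\begin{equation}\label{coupled}
\begin{cases}
\ddt\psip(t)=\Delta_{h(t)}\psip(t),\qquad \omega(t)=\frac{a}{f(t)}\,\omega,\\[2pt]
\dot f(t)=\frac13\,\Scal(h(t))\,f(t),\\[2pt]
\psip(0)=\psip,\qquad f(0)=a.
\end{cases}
\end{equation}
Their main result \cite[Thm.~5.5]{FiRa} has the hypotheses
\begin{equation}\label{hyp}
|w|_h \mbox{ and } |dw|_h \mbox{ are constant},\qquad dw\W w=0,\qquad \Delta_hw=c\,w,\quad c>0,
\end{equation}
and its formulas presuppose $w\neq0$. Let
\[
n\coloneqq\frac{|w|_h^2}{c},\qquad T\coloneqq\frac{3}{|w|_h^2-6c},\qquad u=u(t)\coloneqq\left(1-\frac tT\right)^{\frac{3}{6-n}}.
\]
In this notation, the theorem asserts that $c\geq\frac14|w|_h^2$, that
\begin{equation}\label{sol}
f(t)=a\,u^{-\frac n6},\qquad \omega(t)=u^{\frac n6}\,\omega,\qquad \psip(t)=\psip+\frac{u-1}{c}\,dw
\end{equation}
is the solution of \eqref{coupled}, and that the corresponding $\f(t)$ is the solution of \eqref{LF} starting from $a\,\omega\W ds+\psip$,
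with maximal interval of existence $(T,+\infty)$.

The reduction of the flow to six dimensions was later extended to arbitrary free circle actions by Fowdar \cite{Fow}.
The closest later work is \cite{Raf}, where Raffero solved the Type IIA flow with the same Ansatz for the 3-form.
Besides conditions of the type \eqref{hyp}, that result assumes local homogeneity and one further property.
We make no claim on the relation between that property and the condition introduced below.

Our purpose is to give a simpler proof of the theorem of Fino and Raffero.
This cannot be done for the statement as it stands, because {\em the statement is false}:
there is a structure on the 6-torus which satisfies \eqref{hyp}, and for which the 3-form $\f(t)$ given by \eqref{sol} degenerates at a positive time.
We are not aware of an earlier record of this.
What we prove instead is the theorem in every case in which it is true.
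In an adapted coframe, $\psip$ is a sum of four monomials, and we say that the structure is {\em split} if,
at each point, the coframe can be chosen so that $\frac1c\,dw$ is the sum of some of them.
The inequality $c\geq\frac14|w|_h^2$ always holds, while the rest of the conclusion holds if and only if the structure is split.

The Ansatz and the formulas \eqref{sol} are those of \cite{FiRa},
and rescaling a coframe is a familiar way of solving the flow on Lie groups \cite{Bry,FFM}.
The point here is that the rescaling can be done one tangent space at a time,
since the two groups of monomials add up to global forms: the exact part and the harmonic part of $\psip$.
The flow multiplies the former by $u$ and fixes the latter.
As a result, the proof needs neither the evolution equation of the metric, nor the curvature of warped products,
nor the $\SU(3)$-irreducible decompositions of 3- and 4-forms, and the coupled ODEs of \cite{FiRa} are replaced by $\dot u=c\,u^{\frac n3-1}$.
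No lemma of \cite{FiRa} is used.

Section \ref{prelsect} contains the few facts on $\SU(3)$- and $\G_2$-structures that we need.
In Section \ref{flowsect}, we describe the counterexample (Example \ref{counter}) and prove the corrected statement (Theorem \ref{main}).
Section \ref{necsect}, on which that proof does not depend, shows that the splitting condition is necessary (Theorem \ref{converse}).
In Section \ref{exsect}, we check that the applications given in \cite{FiRa} remain valid, and we see what the flow does in two non-split cases.

\section{Preliminaries}\label{prelsect}

\subsection{SU(3)-structures}
An $\SU(3)$-structure on a 6-manifold $M^6$ is a pair of smooth forms $(\omega,\psip)$ such that each cotangent space has a basis
$(e^1,\ldots,e^6)$, called an {\em adapted coframe}, in which
\[
\omega=e^{12}+e^{34}+e^{56},\qquad \psip=\psi_1+\psi_2+\psi_3+\psi_4,
\]
where $e^{ij\cdots}$ stands for $e^i\W e^j\W\cdots$ and
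\[
\psi_1\coloneqq e^{135},\qquad \psi_2\coloneqq-e^{146},\qquad \psi_3\coloneqq-e^{236},\qquad \psi_4\coloneqq-e^{245}.
\]
This is equivalent to the definition by compatible, positive and normalized stable forms used in \cite{FiRa}.
The metric $h=\sum_j(e^j)^2$, the volume form $dV_h=\frac16\omega^3$, and the almost complex structure with $(1,0)$-forms
$\theta^j=e^{2j-1}+ie^{2j}$ do not depend on the adapted coframe. The Hodge operator of $h$ gives
\[
*\psi_1=-e^{246},\qquad *\psi_2=e^{235},\qquad *\psi_3=e^{145},\qquad *\psi_4=e^{136},
\]
and the 3-form $\psim\coloneqq*\psip$ satisfies $\psip+i\psim=\theta^1\W\theta^2\W\theta^3$.

\begin{notation}
Manifolds are connected. The symbol $*$ always denotes the Hodge operator of the initial metric $h$.
The torsion form $w$ is denoted by $w_2^-$ in \cite{FiRa}, whose statements we number as in the arXiv version.
\end{notation}

\begin{lemma}\label{rescale}
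Fix an adapted coframe at a point and positive numbers $y_1,\ldots,y_4$, and let $v\coloneqq(y_1y_2y_3y_4)^{\frac16}$.
Then, $\left(v\,\omega,\,\sum_i y_i\psi_i\right)$ is an $\SU(3)$-structure at that point, and its form $\psim$ is $v^3\sum_i y_i^{-1}*\psi_i$.
\end{lemma}
\begin{proof}
Each $e^j$ occurs in exactly two monomials $\psi_i,\psi_l$, and each pair $\{i,l\}$ arises once. Multiply $e^j$ by $\sqrt{y_iy_l}/v$.
Then $e^{12}$, $e^{34}$ and $e^{56}$ are multiplied by $v$, the monomial $\psi_i$ by $y_i$, and the complementary monomial $*\psi_i$ by $v^3/y_i$.
\end{proof}

An $\SU(3)$-structure is {\em symplectic half-flat} if $d\omega=0$ and $d\psip=0$.
Since wedging with $\omega$ maps 2-forms isomorphically onto 4-forms, we can define its {\em torsion form} $w$ by
\[
d\psim=w\W\omega.
\]
The next identities are known (cf.~\cite{BedVez} and \cite[Lemma 5.1]{FiRa}). We include their proof.

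\begin{lemma}\label{ident}
For a symplectic half-flat $\SU(3)$-structure, the following hold:
\begin{enumerate}[{\rm i)}]
\item $w\W\psi_{\scriptscriptstyle\pm}=0$, $\;dw\W\omega=0$, and $dw\W\psip=0$;
\item $dw\W\psim=-w\W w\W\omega=|w|_h^2\,dV_h$;
\item $\Delta_h\psip=dw$, and $\Delta_hw=c\,w$ if and only if $d*dw=c\,w\W\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $i\,d\psim$ is the differential of a $(3,0)$-form, so it has type $(3,1)+(2,2)$. Being purely imaginary, it has type $(2,2)$.
Moreover, $w\W\omega^2=d(\psim\W\omega)=0$.
Thus, $w$ is a primitive $(1,1)$-form, whence $w\W\psi_{\scriptscriptstyle\pm}=0$ and $*w=-w\W\omega$.
Differentiating $d\psim=w\W\omega$ and $w\W\psi_{\scriptscriptstyle\pm}=0$ gives i) and ii).
As $d^*=-*d\,*$, we also have $d^*\psip=w$. Hence $\Delta_h\psip=dw$ and $\Delta_hw=d^*dw=-*d*dw$, which gives iii).
\end{proof}

To read the equation for $f(t)$ in \eqref{coupled}, we use the fact that a symplectic half-flat structure has scalar curvature
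\begin{equation}\label{scal}
\Scal(h)=-\tfrac12\,|w|_h^2,
\end{equation}
see \cite[Thm.~3.4]{BedVez}.

\subsection{Product G$_{\mathbf 2}$-structures}
Let $(\omega,\psip)$ be symplectic half-flat, let $f>0$ be a constant, and let $s$ be the angle on $\Su$.
Then, $\f=f\,\omega\W ds+\psip$ is a closed $\G_2$-structure on $M^6\times\Su$, with metric $h+f^2ds^2$ and volume form $f\,dV_h\W ds$.
This metric is a product, and $\omega$ is harmonic because $*\omega=\frac12\omega^2$. Therefore,
\begin{equation}\label{prod}
\Delta_\f\f=f\,\Delta_h\omega\W ds+\Delta_h\psip=\Delta_h\psip.
\end{equation}
Finally, two solutions of \eqref{LF} on a compact manifold which agree at one time agree on their common interval of definition \cite[Thm.~1.4]{LotWei}.

\section{Laplacian flow starting from a split structure}\label{flowsect}
We first show that \eqref{hyp} does not imply that \eqref{sol} is a solution.

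\begin{example}\label{counter}
On $\T^6=\R^6/2\pi\Z^6$, consider the $\SU(3)$-structure with global adapted coframe
\[
\renewcommand\arraystretch{1.3}
\begin{array}{ll}
e^1=\frac{1}{\sqrt2}\,dx^1, & e^2=dx^2,\\
e^3=\sqrt2\,(\cos x^1\,dx^3+\sin x^1\,dx^6),\qquad & e^4=\cos x^1\,dx^4-\sin x^1\,dx^5,\\
e^5=\sqrt2\,(\cos x^1\,dx^5+\sin x^1\,dx^4), & e^6=\cos x^1\,dx^6-\sin x^1\,dx^3.
\end{array}
\]
Its structure equations are
\[
(de^1,\ldots,de^6)=(0,\,0,\,2e^{16},\,-e^{15},\,2e^{14},\,-e^{13}).
\]
Each $\psi_i$ is closed, and $de^{34}=-de^{56}=-\psi_1+2\psi_2$. Thus, the structure is symplectic half-flat.
With $\eta\coloneqq e^{34}-e^{56}$, we have $\eta\W\omega=e^{1234}-e^{1256}$ and
\[
d*\psi_1=-\eta\W\omega,\qquad d*\psi_2=2\,\eta\W\omega,\qquad d*\psi_3=d*\psi_4=0.
\]
Consequently,
\[
w=\eta,\qquad dw=-2\psi_1+4\psi_2,\qquad dw\W w=0,\qquad d*dw=10\,w\W\omega.
\]
So \eqref{hyp} holds, with $|w|_h^2=2$, $|dw|_h^2=20$ and $c=10$.
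The function $u(t)=\left(1+\frac{58}{3}t\right)^{15/29}$ takes the value $6$ at some time $t_0>0$, and \eqref{sol} gives
\[
\f(t_0)=a\,\omega\W ds+3\psi_2+\psi_3+\psi_4.
\]
The contraction $\iota_{e_1}\f(t_0)=a\,e^2\W ds-3e^{46}$ has rank four, whereas the contraction of a $\G_2$-form with a nonzero vector has rank six.
Hence, $\f(t_0)$ is not a $\G_2$-structure, contrary to \cite[Thm.~5.5]{FiRa}.
\end{example}

In the rest of this section and in the next one, $M^6$ is compact and $(\omega,\psip)$ is a symplectic half-flat $\SU(3)$-structure such that
\begin{equation}\label{standing}
|w|_h \mbox{ is a positive constant},\qquad \Delta_hw=c\,w \mbox{ for some } c>0.
\end{equation}
We define $n$, $T$ and $u$ as in the introduction, and we consider the closed 3-forms
\[
\alpha\coloneqq\frac1c\,dw,\qquad \beta\coloneqq\psip-\alpha.
\]

\begin{lemma}\label{hodge}
We have $d*\alpha=w\W\omega$, $\;d*\beta=0$, and $h(\alpha,\psip)=n$. Moreover, $c\geq\frac14|w|_h^2$, so that $T<0$.
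\end{lemma}
\begin{proof}
The identities follow from points ii) and iii) of Lemma \ref{ident}.
Since $\alpha$ is exact and $\beta$ is coclosed, they are $L^2$-orthogonal.
Thus, $0\leq\|\beta\|^2=(\beta,\psip)_{L^2}=(4-n)\,{\rm Vol}(M^6)$.
\end{proof}

\begin{definition}
The structure $(\omega,\psip)$ is {\em split} if at each point of $M^6$ there is an adapted coframe in which $\alpha$ is the sum of some of the
monomials $\psi_1,\psi_2,\psi_3,\psi_4$. The coframe need not depend continuously on the point.
\end{definition}

\begin{theorem}\label{main}
Let $M^6$ be a compact 6-manifold with a split symplectic half-flat $\SU(3)$-structure satisfying \eqref{standing}, and let $a>0$.
Then, the pair $(\omega(t),\psip(t))$ given by \eqref{sol} is a symplectic half-flat $\SU(3)$-structure for every $t>T$,
and \eqref{sol} is the unique solution of \eqref{coupled}.
Moreover,
\[
\f(t)=f(t)\,\omega(t)\W ds+\psip(t)
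\]
is the unique solution of the Laplacian flow on $M^6\times\Su$ starting from $a\,\omega\W ds+\psip$, and its maximal interval of existence is $(T,+\infty)$.
\end{theorem}
\begin{proof}
The function $u$ is positive on $(T,+\infty)$, and it satisfies $\dot u=c\,u^{\frac n3-1}$ and $u(0)=1$.
The monomials $\psi_i$ are orthonormal and $h(\alpha,\psip)=n$, so exactly $n$ of them occur in $\alpha$.
As $\psip(t)=u\,\alpha+\beta$, we can apply Lemma \ref{rescale} at each point, with $n$ of the $y_i$ equal to $u$ and the others equal to $1$.
It shows that the closed forms $\omega(t)=u^{\frac n6}\omega$ and $\psip(t)$ define an $\SU(3)$-structure, and that
\begin{equation}\label{psimt}
\psim(t)=u^{\frac n2}\left(u^{-1}*\alpha+*\beta\right).
\end{equation}
By Lemma \ref{hodge}, $d\psim(t)=u^{\frac n2-1}\,w\W\omega$. Hence, the torsion form is $w(t)=u^{\frac n3-1}\,w$, and
\[
\Delta_{h(t)}\psip(t)=dw(t)=c\,u^{\frac n3-1}\alpha=\dot u\,\alpha=\ddt\psip(t).
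\]
Point ii) of Lemma \ref{ident} gives $|w(t)|^2_{h(t)}=u^{\frac n3-2}|w|_h^2=n\,\dot u/u=-6\,\dot f/f$.
By \eqref{scal}, this is the equation for $f(t)$ in \eqref{coupled}.

For any solution of \eqref{coupled}, the form $\f(t)=a\,\omega\W ds+\psip(t)$ solves \eqref{LF} by \eqref{prod}.
It determines both $\psip(t)$ and $f(t)$, the latter being the length of $\frac{\partial}{\partial s}$.
Thus, uniqueness for \eqref{LF} implies uniqueness for \eqref{coupled}.
Finally, the volume form $a\,u^{\frac n3}dV_h\W ds$ of $\f(t)$ tends to zero as $t\to T$, so the solution does not extend to $t=T$.
\end{proof}

We recover \cite[Cor.~5.6]{FiRa} with no additional hypothesis.

\begin{corollary}\label{cor}
Let $(\omega,\psip)$ be a symplectic half-flat $\SU(3)$-structure on a compact 6-manifold such that $w\not\equiv0$ and $dw=\frac14|w|_h^2\,\psip$.
Then, Theorem \ref{main} applies and, with $\lambda(t)\coloneqq1+\frac16|w|_h^2\,t$,
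\[
f(t)=a\,\lambda(t)^{-1},\qquad \omega(t)=\lambda(t)\,\omega,\qquad \psip(t)=\lambda(t)^{\frac32}\,\psip.
\]
\end{corollary}
\begin{proof}
Differentiating the hypothesis gives $d|w|_h^2\W\psip=0$, so $|w|_h$ is constant.
Then $d*dw=\frac14|w|_h^2\,w\W\omega$. Hence $c=\frac14|w|_h^2$ and $\alpha=\psip$, and the structure is split with $n=4$.
\end{proof}

\begin{remark}\
\begin{enumerate}[i)]
\item The two hypotheses of \eqref{hyp} missing from \eqref{standing} are automatic for a split structure.
Indeed, $|dw|_h^2=n\,c^2$, and $w(t)\W\psip(t)=0$ gives $w\W dw=0$.
\item The formula \eqref{psimt} is the step at which the proof in \cite{FiRa} breaks down.
It is inferred there from the fact that its right-hand side $\chi$ satisfies $\chi\W\omega(t)=0$ and $\psip(t)\W\chi=\frac23\,\omega(t)^3$.
These are only seven linear equations on the twenty components of $\chi$. They neither identify $\chi$ with $\psim(t)$,
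nor show that the pair $(\omega(t),\psip(t))$ is normalized.
\end{enumerate}
\end{remark}

\section{Necessity of the splitting condition}\label{necsect}
We now show that Theorem \ref{main} covers every case in which the conclusion of \cite[Thm.~5.5]{FiRa} holds.
This is a matter of linear algebra, and we work at a fixed point of $M^6$.

Given a 3-form $\psi$, define an endomorphism $K_\psi$ by $\iota_{K_\psi X}\,dV_h=\iota_X\psi\W\psi$.
By \cite[Sect.~2]{Hit}, $K_\psi^2$ is a multiple of the identity. We write $K_\psi^2=-4\,Q(\psi)\,{\rm Id}$, so that $Q$ is a homogeneous quartic polynomial.
The expression for $Q$ in the next lemma is a form of Cayley's hyperdeterminant, well known from the study of black hole entropy (cf.~\cite{Duf}).

\begin{lemma}\label{normal}
Let $\gamma$ be a real 3-form such that $\gamma\W\omega=0$ and $\gamma\W\psi_{\scriptscriptstyle\pm}=0$.
Then, there are an adapted coframe and $s_1,s_2,s_3\in\C$ for which
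\begin{equation}\label{gamma}
\gamma=\re\left(s_1\,\bar\theta^1\W\theta^2\W\theta^3+s_2\,\theta^1\W\bar\theta^2\W\theta^3+s_3\,\theta^1\W\theta^2\W\bar\theta^3\right).
\end{equation}
By changing the coframe, one can permute the $s_j$ cyclically, and multiply them by any three unit complex numbers with product $1$.
Moreover, for every $z\in\R$
\begin{equation}\label{quartic}
Q(z\psip+\gamma)=(z^2-A)^2+8\,Cz-4B,
\end{equation}
where $A\coloneqq\sum_j|s_j|^2$, $B\coloneqq\sum_{j<k}|s_js_k|^2$, and $C\coloneqq\re(s_1s_2s_3)$.
\end{lemma}
\begin{proof}
Since $\gamma\W\psi_{\scriptscriptstyle\pm}=0$, the form $\gamma$ has type $(2,1)+(1,2)$. So $\gamma=\re\sum_{j,k}S_{jk}\,\bar\theta^j\W\Theta^k$, where
$\Theta\coloneqq(\theta^2\W\theta^3,\,\theta^3\W\theta^1,\,\theta^1\W\theta^2)$, and $\gamma\W\omega=0$ means that the complex matrix $S$ is symmetric.
The substitution $\theta=\overline{U}\theta'$, with $U\in\SU(3)$, gives $\bar\theta=U\bar\theta'$ and $\Theta=U\Theta'$. Thus, it replaces $S$ by $U^tSU$.
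By Takagi's theorem \cite[Cor.~4.4.4]{HoJo}, $U^tSU$ is diagonal for some unitary matrix $U$, and a scalar factor makes $\det U=1$.
This proves \eqref{gamma}. Cyclic permutation matrices and diagonal matrices $U$ give the second assertion.

Next, $z\psip+\gamma=\re(\theta^1\W\zeta)=e^1\W\mu+e^2\W\nu$, where
\[
\zeta=\mu-i\nu\coloneqq z\,\theta^2\W\theta^3+\bar s_1\,\bar\theta^2\W\bar\theta^3+s_2\,\bar\theta^2\W\theta^3+s_3\,\theta^2\W\bar\theta^3.
\]
For 2-forms in $e^3,\ldots,e^6$, write $\mu\W\nu=(\mu\cdot\nu)\,e^{3456}$. The endomorphism $K$ associated with $z\psip+\gamma$ satisfies
\[
Ke_1=(\mu\cdot\nu)\,e_1-(\mu\cdot\mu)\,e_2,\qquad Ke_2=(\nu\cdot\nu)\,e_1-(\mu\cdot\nu)\,e_2.
\]
Therefore, $16\,Q=4(\mu\cdot\mu)(\nu\cdot\nu)-4(\mu\cdot\nu)^2=(\zeta\cdot\bar\zeta)^2-|\zeta\cdot\zeta|^2$. Substituting
\[
\zeta\cdot\bar\zeta=4\left(z^2+|s_1|^2-|s_2|^2-|s_3|^2\right),\qquad \zeta\cdot\zeta=8\,(z\bar s_1-s_2s_3),
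\]
we obtain \eqref{quartic}.
\end{proof}

\begin{theorem}\label{converse}
Assume \eqref{standing}. If the pair $(\omega(t),\psip(t))$ given by \eqref{sol} is an $\SU(3)$-structure for all small $t>0$,
then $n\in\{1,2,3,4\}$ and $(\omega,\psip)$ is split.
\end{theorem}
\begin{proof}
By \eqref{quartic} with $\gamma=0$, the 3-form of an $\SU(3)$-structure has $Q=1$ when $Q$ is computed with its own volume form.
Since $dV_{h(t)}=u^{\frac n2}dV_h$, it follows that
\[
Q\left(\psip+(u-1)\,\alpha\right)=u^n
\]
for all $u$ in an interval. The left-hand side is a polynomial of degree at most four, and $n>0$. Hence, $n\in\{1,2,3,4\}$.
By homogeneity, $Q(x\psip+y\alpha)=x^{4-n}(x+y)^n$ for all $x,y\in\R$.

By Lemma \ref{ident}, the 3-form $\gamma\coloneqq4\alpha-n\psip$ satisfies the hypothesis of Lemma \ref{normal}. Thus,
\[
(z^2-A)^2+8\,Cz-4B=(z-n)^{4-n}(z+4-n)^n,
\]
and we compare the coefficients.
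\begin{enumerate}[-]
\item If $n=4$, then $A=0$, and $\gamma=0$.
\item If $n=2$, then $A=4$ and $B=0$. Only one $s_j$ is nonzero, and we may take $(s_1,s_2,s_3)=(2,0,0)$.
\item If $n=1$ or $n=3$, the right-hand side is $z^4-6z^2+8\varepsilon z-3$, with $\varepsilon\coloneqq2-n$. So $A=3$ and $C=\varepsilon$.
The arithmetic-geometric mean inequality gives $1=C^2\leq|s_1s_2s_3|^2\leq(A/3)^3=1$.
Hence $|s_j|=1$ and $s_1s_2s_3=\varepsilon$, and we may take $s_1=s_2=s_3=\varepsilon$.
\end{enumerate}
For real $s_j$, the identity \eqref{gamma} reads
\[
\gamma=(s_1+s_2+s_3)\psi_1+(s_1-s_2-s_3)\psi_2+(s_2-s_1-s_3)\psi_3+(s_3-s_1-s_2)\psi_4.
\]
Therefore, $\alpha=\frac14(n\psip+\gamma)$ equals $\psi_1$, $\;\psi_1+\psi_2$, $\;\psi_2+\psi_3+\psi_4$, $\;\psip$ for $n=1,2,3,4$, respectively.
\end{proof}

\section{Examples}\label{exsect}

\subsection{Lie groups and twistor spaces}
Fino and Raffero applied their theorem to twistor spaces of self-dual Einstein 4-manifolds of negative scalar curvature, and to eight unimodular solvable Lie algebras.
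The former satisfy $dw=\frac14|w|_h^2\,\psip$, and are covered by Corollary \ref{cor}. The latter are covered by the next result.

\begin{proposition}
The symplectic half-flat $\SU(3)$-structures of \cite[Table 1]{FiRa} are all split.
\end{proposition}
\begin{proof}
Differentiating the torsion forms of \cite[Prop.~6.3]{FiRa} with the structure equations of \cite[Thm.~6.1]{FiRa}, we get Table \ref{tab},
which is written in the bases used there. In the first row $\alpha=\psip$.
In the other rows, the basis is $h$-orthogonal and becomes adapted after reordering and rescaling its elements,
so the four monomials displayed are the $\psi_i$.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Lie algebra & $c$ & $\alpha=\frac1c\,dw$ & $\beta=\psip-\alpha$ & $n$\\ \hline\hline
$\fre(1,1)\oplus\fre(1,1)$ & $2$ & $\psip$ & $0$ & $4$\\ \hline
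$\frg_{5,1}\oplus\R$ & $2$ & $e^{123}$ & $e^{156}+e^{245}-e^{346}$ & $1$\\ \hline
$A_{5,7}^{-1,-1,1}\oplus\R$ & $4$ & $-e^{145}-e^{235}$ & $-e^{126}-e^{346}$ & $2$\\ \hline
$A_{5,17}^{b,-b,1}\oplus\R$ & $4b^2$ & $e^{125}-e^{345}$ & $-e^{146}+e^{236}$ & $2$\\ \hline
$\frg_{6,N3}$ & $6$ & $-e^{123}$ & $e^{145}-2e^{246}-2e^{356}$ & $1$\\ \hline
$\frg_{6,38}^{0}$ & $6$ & $e^{236}$ & $-2e^{135}-2e^{124}-e^{456}$ & $1$\\ \hline
$\frg_{6,54}^{0,-1}$ & $2$ & $\sqrt2\,(e^{246}-e^{136})+e^{345}$ & $e^{125}$ & $3$\\ \hline
$\frg_{6,118}^{0,-1,-1}$ & $4$ & $e^{126}+e^{346}$ & $-e^{135}+e^{245}$ & $2$\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{The exact and the harmonic part of $\psip$ in the examples of \cite{FiRa}.}\label{tab}
\end{table}

\subsection{Two non-split structures}
One may ask whether \cite[Thm.~5.5]{FiRa} could be repaired by changing the functions of $t$ in \eqref{sol} instead of the hypotheses.
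We shall see that this is possible for Example \ref{counter}, but not in general.
Both examples below were suggested by the description of the $\T^4$-invariant Laplacian flow as a spacelike mean curvature flow \cite{LamLot}.
The first one is modelled on an almost Abelian Lie group, a setting in which the flow was studied in \cite{Lau}.

Lift the coframe of Example \ref{counter} to $\R^6$, fix $r\geq0$, and multiply $e^3,e^6$ by $\exp(rx^2)$ and $e^4,e^5$ by $\exp(-rx^2)$.
This does not change $\omega$, $\eta$, $\psi_1$, $\psi_2$, $*\psi_1$, $*\psi_2$, and all $\psi_i$ remain closed. Now $d*\psi_i=\sigma_i\W\omega$, where
\[
\sigma_1=-\eta,\qquad \sigma_2=2\eta,\qquad \sigma_3=2r\,e^{45},\qquad \sigma_4=-2r\,e^{36},
\]
and $d\sigma_3=4r^2\psi_4$, $\;d\sigma_4=4r^2\psi_3$. In particular,
\[
w=\eta+\sigma_3+\sigma_4,\qquad dw=-2\psi_1+4\psi_2+4r^2(\psi_3+\psi_4).
\]
By Lemma \ref{rescale}, for positive constants $y_i$ the structure $\left(v\,\omega,\sum_iy_i\psi_i\right)$ has torsion form $v^2\sum_iy_i^{-1}\sigma_i$.
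Take $y_1=1-2p$, $\;y_2=1+4p$ and $y_3=y_4=1+4r^2q$.
By \eqref{prod} with $f=a/v$, the 3-form $a\,\omega\W ds+\sum_iy_i\psi_i$ solves the Laplacian flow starting from $a\,\omega\W ds+\psip$ provided that
\begin{equation}\label{pq}
\dot p=v^2\,\frac{1-8p}{1+2p-8p^2},\qquad \dot q=\frac{v^2}{1+4r^2q},\qquad p(0)=q(0)=0.
\end{equation}

\begin{example}
For $r=0$, we are back to Example \ref{counter}, and $\dot p=(1-8p)(1+2p-8p^2)^{-\frac23}$.
Thus, $p(t)$ is defined for all $t\geq0$ and increases to $\frac18$, and the flow converges to a torsion-free $\G_2$-structure on $\T^7$.
The function $f(t)$ tends to $a\left(\frac89\right)^{1/6}$, whereas \eqref{sol} predicts the limit $0$.
\end{example}

\begin{example}
Let $4r^2=10$, and let $\ell>0$ satisfy $2\cosh(r\ell)=3$.
The linear map $L$ of $\R^4$ which multiplies $x^3,x^6$ by $\exp(-r\ell)$ and $x^4,x^5$ by $\exp(r\ell)$ is conjugate to two copies of
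$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so it preserves a lattice $\Lambda$.
The coframe is invariant under $\Lambda$, under $x^1\mapsto x^1+2\pi$, and under $L$ combined with $x^2\mapsto x^2+\ell$.
Hence, it descends to a compact manifold, the product of a circle and a mapping torus of $\R^4/\Lambda$.

Here $d*dw=10\,w\W\omega$, and $w\W w$ is a constant multiple of the closed form $e^{3456}$. So \eqref{hyp} holds with $c=10$.
Suppose that the solution had the form $a\,\omega\W ds+\psip+k(t)\,dw$ for small $t\geq0$.
Then $p=q=k$, and \eqref{pq} would give $(1-8k)(1+10k)=1+2k-8k^2$, that is, $k\equiv0$. This contradicts $\dot p(0)=1$.
Therefore, \eqref{hyp} does not even force the solution to move along a line.
\end{example}

We do not know whether \eqref{hyp} alone implies that the Laplacian flow exists for all positive times.

\end{document}
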